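# Large eigenvalues of the 't Hooft operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the asymptotic formula, with its logarithmic term, that 't Hooft proposed in 1974 for the meson masses of two-dimensional quantum chromodynamics. It follows from a Bohr–Sommerfeld rule that holds to every order for all positive quark masses, with the exact numbering of the eigenvalues and the parity-dependent terms predicted by Fateev, Lukyanov and Zamolodchikov. We also determine the wave functions and the limit of their decay constants. The action integral diverges at the endpoints and has to be renormalized. We match a WKB solution with endpoint models by means of the Wronskian of a difference equation.

## 1. Introduction

### 1.1. Introduction and main result

A Bohr–Sommerfeld rule expresses the large eigenvalues of a one-dimensional operator through the action of a classical orbit. If the orbit runs into a singularity, the action may diverge, and logarithms enter the rule. For a nonlocal operator there is a further effect: distant singularities interact through the tails of the wave function.

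Both effects occur for the operator
$$
H\phi(x)=\Big(\frac{\alpha_1}{x}+\frac{\alpha_2}{1-x}\Big)\phi(x)-\mathrm{f.p.}\!\int_0^1\frac{\phi(y)}{(x-y)^2}\,dy,\qquad \alpha_j=m_j^2-1,
$$
on $L^2(0,1)$. Its eigenvalues are the squared meson masses of two-dimensional QCD with infinitely many colours, and $m_1,m_2>0$ are the quark masses in units of the coupling [tH]. We define $H$ by the closed form
$$
q[\phi]=\frac12\int_0^1\!\!\int_0^1\frac{|\phi(x)-\phi(y)|^2}{(x-y)^2}\,dx\,dy+\int_0^1\Big(\frac{m_1^2}{x}+\frac{m_2^2}{1-x}\Big)|\phi|^2dx. \tag{1.1}
$$
The form domain consists of the functions whose extension by zero lies in $H^{1/2}(\mathbb R)$. The spectrum is therefore discrete, and we write $M_0\le M_1\le\dots$ for the eigenvalues, repeated according to multiplicity.

By a heuristic argument, 't Hooft found that $M_n\approx\pi^2n+(\alpha_1+\alpha_2)\log n+\mathrm{const}$. Much longer formal expansions have been derived since then, see §1.3. To our knowledge, this formula has not been proved when $(\alpha_1,\alpha_2)\ne(0,0)$.

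Put $\Sigma=\alpha_1+\alpha_2$ and
$$
J(\alpha)=\lim_{T\to\infty}\Big[\int_0^T\log\Big(\coth\pi\nu+\frac{\alpha}{\pi\nu}\Big)d\nu-\frac\alpha\pi\log T\Big],
$$
$$
\Theta(M)=\frac M\pi-\frac\Sigma\pi\log\frac M\pi-J(\alpha_1)-J(\alpha_2). \tag{1.2}
$$
The function $\Theta$ is the renormalized action. We also need the constants
$$
\psi_j=\log m_j^2-\pi\int_0^\infty\log\Big(\frac{\pi\nu\coth\pi\nu+\alpha_j}{m_j^2}\Big)\frac{d\nu}{\sinh^2\pi\nu}.
$$

**Theorem 1.1.** *Let $m_1,m_2>0$. Then $M_n$ is simple for large $n$. There are real polynomials $p_j,q_j$ of degree at most $\max(j-2,0)$ such that, for every $k\ge1$,*
$$
\Theta(M_n)+\sum_{j=1}^k\frac{p_j(\log M_n)+(-1)^nq_j(\log M_n)}{M_n^{\,j}}=\pi\Big(n+\frac12\Big)+O\Big(\frac{\log^{k-1}n}{n^{k+1}}\Big). \tag{1.3}
$$
*The estimate is locally uniform in the masses. The polynomials are given by the finite recursion of §3.1 and §5.1, and the first ones are*
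$$
p_1=\frac{2\alpha_1\alpha_2}{\pi},\qquad p_2=\frac{\alpha_1\alpha_2\Sigma}{\pi},\qquad p_3=\frac{2\alpha_1\alpha_2(\Sigma^2+\alpha_1\alpha_2)}{3\pi}+\frac{2\pi m_1^2m_2^2}{3},
$$
$$
q_1=0,\qquad q_2=2\pi m_1m_2,\qquad q_3(\ell)=2\pi m_1m_2\,(6+3\Sigma+2\psi_1+2\psi_2-4\ell).
$$

**Corollary 1.2.** *For all $m_1,m_2>0$,*
$$
M_n=\pi^2\Big(n+\frac12\Big)+\Sigma\log(\pi n)+\pi J(\alpha_1)+\pi J(\alpha_2)+O\Big(\frac{\log n}{n}\Big). \tag{1.4}
$$
*If $m_1=m_2=1$, then with $\mathfrak n=n+\frac34$ and Euler's constant $\gamma_E$,*
$$
\frac{M_n}{\pi^2}=\mathfrak n-\frac{2}{3\pi^6\mathfrak n^3}-\frac{2(-1)^n}{\pi^4\mathfrak n^2}\Big(1-\frac{4\log(\pi e^{\gamma_E-1/2}\,\mathfrak n)}{\pi^2\mathfrak n}\Big)+O\Big(\frac{\log^2n}{n^4}\Big). \tag{1.5}
$$

Formula (1.4) is 't Hooft's, and (1.5) was predicted in [FLZ]. The second theorem concerns the eigenfunctions.

**Theorem 1.3.** *Let $\phi_n$ be the real normalized eigenfunction for $M_n$, with a suitable sign. In $L^2(0,1)$,*
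$$
\phi_n=\sqrt2\,\sin\Big(\frac{M_nx}{\pi}-\frac{\alpha_1}{\pi}\log\frac{M_nx}{\pi}+\frac{\alpha_2}{\pi}\log(1-x)+\frac\pi4-J(\alpha_1)\Big)+O(n^{-1/20}).
$$
*Moreover,*
$$
m_1\int_0^1\frac{\phi_n}{x}\,dx=\pi+O(n^{-1/20}),\qquad m_2\int_0^1\frac{\phi_n}{1-x}\,dx=(-1)^n\pi+O(n^{-1/20}).
$$

The last two limits were predicted by Callan, Coote and Gross [CCG]. They underlie the agreement between sums over mesons and free quark amplitudes at high energy.

*Remark 1.4.* We do not treat massless quarks, and we do not claim uniformity as $m_j\to0$ or $m_j\to\infty$. The exponent $1/20$ is not optimized.

### 1.2. Structure of the proof

We adapt the scheme by which Taira, Willems and Wrochna [TWW] analysed the Connes–Moscovici operator. They renormalize the action of a non-compact Lagrangian and connect WKB solutions with models at its singular ends. Wronskians then show that the models describe every eigenfunction, and the quantization rule is the vanishing of a finite determinant.

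Here the symbol is $\pi|\xi|+V(x)$, where $V=\alpha_1/x+\alpha_2/(1-x)$. If $\alpha_1<0$, the level set at energy $M$ escapes to fiber infinity over $x=0$, and likewise for $\alpha_2$ over $x=1$. The integral $\pi^{-1}\int_0^1(M-V)\,dx$ diverges at each end where $\alpha_j\neq 0$. Cutting it off at distance $\pi/M$ from the ends gives the first two terms of (1.2), up to a bounded error. The constants $J(\alpha_j)$ come from the endpoint models.

Since $H$ is nonlocal, it has no Wronskian in $x$. A Mellin transform turns the eigenvalue equation into a second-order difference equation, which has one. We construct two endpoint solutions to all orders and recombine them so that their poles cancel. This recombination produces the terms with $(-1)^n$.

The Wronskians of an eigenfunction with the two recombined solutions are almost periodic and holomorphic, hence almost constant. This takes the place of the radial estimates of [TWW]. The WKB solution imposes one complex relation on the two real constants, which gives the rule. Finally, a deformation of the masses shows that each admissible value is taken exactly once and fixes the numbering.

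### 1.3. Bibliographical remarks

#### 1.3.1. Formal expansions

Brower, Spence and Weis [BSW] solved the endpoint problem by a Mellin transform and found the constant in (1.4). Fateev, Lukyanov and Zamolodchikov [FLZ] recast the case $\alpha_1=\alpha_2=0$ as a Baxter difference equation and derived a full formal expansion by cancelling poles. Their method was extended to other masses in [AK, LM, ALM].

The difference equation and the idea of the formal construction in §3.1 are due to these authors. Our contribution is the proof that the resulting series describes the true spectrum.

Among recent works, Litvinov, Shestopalov and Slavnov [LSS] study the relation between spectral determinants and solutions of Baxter's equation. Betzios [B] proposes a Bohr–Sommerfeld rule in rapidity variables for the model on (A)dS$_2$ and observes numerically an error of order $n^{-2}$.

#### 1.3.2. Rigorous results

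The self-adjoint realization and qualitative properties of the eigenfunctions were studied by Federbush and Tromba [FT] and by Hildebrandt [H].

For $m_1=m_2=1$, the operator $H/\pi$ is $(-d^2/dx^2)^{1/2}$ with zero exterior condition. Kulczycki, Kwaśnicki, Małecki and Stós [KKMS] proved that its eigenvalues $\lambda_1\le\lambda_2\le\dots$ on $(-1,1)$ satisfy $|\lambda_n-n\pi/2+\pi/8|<1/n$. In our normalization,
$$
M_n=\pi^2\big(n+\tfrac34\big)+O(1/n)\qquad(\alpha_1=\alpha_2=0). \tag{1.6}
$$
This is the only spectral result that we import. Estimates for the fractional Laplacian do not extend perturbatively to other masses, because $1/x$ scales like $|D_x|$ at the endpoint.

### 1.4. Organization of the paper

Section 2 derives the difference equation and solves the endpoint problem. Section 3 constructs the model solutions, and §4 proves their completeness. The theorems are proved in §5, and the first coefficients are computed in Appendix A.

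## 2. Preliminaries

### 2.1. Notation

The masses range over a compact subset of $(0,\infty)^2$, and all estimates are uniform there. A tilde denotes the exchange of $m_1$ and $m_2$. We write $s=\sigma+i\nu$ and
$$
c=c(s)=\pi\cot\pi s,\qquad \omega_j(s)=s\,c(s)+\alpha_j .
$$
The function $\omega_j$ is even, $\omega_j(i\nu)\ge\omega_j(0)=m_j^2$, and $c(s)=-i\pi+O(e^{-2\pi\nu})$ as $\nu\to+\infty$. Fix $0<\delta<1/100$ such that $\operatorname{Re}\omega_j\gtrsim\langle\nu\rangle$ for $|\sigma|\le4\delta$. For large $M$ we set
$$
\varepsilon=M^{-1},\qquad \ell=\log M,\qquad \nu_0=M^{1/10},\qquad R=\nu_0^3,\qquad r=\nu_0^2/M .
$$

Formal series in $\varepsilon$ will be truncated at an order $N$. We write $X\simeq Y$ if $X-Y=O(M^{-k_N})$ with $k_N\to\infty$ as $N\to\infty$, and call such a difference *negligible*. In a bound $M^{\pm C}$, the exponent is independent of $N$ and $M$ is large depending on $N$.

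### 2.2. The difference equation

Put $t=\log\frac{x}{1-x}$ and $g(s)=\int_{\mathbb R}\phi\,e^{-st}dt$. Then
$$
\frac{dx\,dx'}{(x-x')^2}=\frac{dt\,dt'}{4\sinh^2\frac{t-t'}2},\qquad \int_{\mathbb R}\frac{1-\cos\nu u}{4\sinh^2(u/2)}\,du=\pi\nu\coth\pi\nu-1 .
$$
Hence
$$
q[\phi]=\frac1{2\pi}\int\pi\nu\coth(\pi\nu)\,|g(i\nu)|^2d\nu+\int\big(\alpha_1(1-x)+\alpha_2x\big)|\phi|^2dt ,
$$
and $q$ is equivalent to the squared norm of $H^{1/2}(\mathbb R_t)$.

From now on $\phi$ is a real eigenfunction with large eigenvalue $M$, normalized in $L^2(dx)$. Thus
$$
\int\langle\nu\rangle|g(i\nu)|^2d\nu\lesssim M. \tag{2.1}
$$
The eigenvalue equation can be written, for $j=1$ or $2$, as $\omega_j(\partial_t)\phi=\rho_j\phi$, where
$$
\rho_1=x\big(M(1-x)+\alpha_1-\alpha_2\big),\qquad \rho_2=(1-x)(Mx+\alpha_2-\alpha_1).
$$
Let $h_j(s)=\int\rho_j\phi\,e^{-st}dt$.

**Lemma 2.1.** *The functions $g$, $h_1$ and $h_2$ are holomorphic and bounded by $M^C$ on the strips $|\sigma|\le3\delta$, $-3\delta\le\sigma\le1+3\delta$ and $-1-3\delta\le\sigma\le3\delta$, respectively. They tend to zero as $|\nu|\to\infty$, and $g\in L^1(i\mathbb R)$. For $|\sigma|\le3\delta$,*
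$$
h_j=\omega_jg,\qquad h_1(s+1)+h_1(s)+h_2(s)+h_2(s-1)=Mg(s). \tag{2.2}
$$

*Proof.* We have $|\rho_1|\lesssim M\min(1,e^t)$. So $h_1$ belongs to the Hardy space of the strip $0<\sigma<4\delta$, with norm $O(M^{3/2})$, and the same is true of $g=h_1/\omega_1$. The Paley–Wiener theorem gives $\|e^{-4\delta t}\phi\|_{L^2(dt)}\lesssim M^{3/2}$. Using $h_2$, we get the same bound for $e^{4\delta t}\phi$.

The defining integrals therefore converge absolutely on the stated strips, and the decay is the Riemann–Lebesgue lemma. Since $h_1$ and $1/\omega_1$ lie in $L^2(i\mathbb R)$, their product $g$ is integrable. The last identity follows from $(1+e^{-t})\rho_1+(1+e^t)\rho_2=M$. ∎

### 2.3. Wronskians

For a function $y$, define
$$
\mathcal Ly(s)=\omega_1(s)y(s-1)+\big(\omega_1(s)+\omega_2(s)-M\big)y(s)+\omega_2(s)y(s+1),
$$
$$
W_y(s)=h_1(s)y(s-1)-h_2(s-1)y(s).
$$
By (2.2),
$$
W_y(s+1)-W_y(s)=-g(s)\,\mathcal Ly(s). \tag{2.3}
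$$
For holomorphic $W$ we write $[W](\nu)=\int_0^1W(\sigma+i\nu)\,d\sigma$. Then
$$
[W]'(\nu)=i\big(W(1+i\nu)-W(i\nu)\big). \tag{2.4}
$$

**Lemma 2.2.** *Let $T\ge1$. Suppose that $W$ is holomorphic and bounded by $B$ for $-2\delta\le\sigma\le1+2\delta$, $|\nu-\nu_*|\le2T$. Suppose also that $|W(s+1)-W(s)|\le\beta$ for $|\sigma|\le2\delta$, $|\nu-\nu_*|\le 2T$. Then, for $-\delta\le\sigma\le1+\delta$ and $|\nu-\nu_*|\le T$,*
$$
|W(s)-[W](\nu_*)|\lesssim T\beta+Be^{-2\pi T}.
$$

*Proof.* Choose $\sigma_0=\pm2\delta$ so that $\sigma_0+\delta\le\sigma\le\sigma_0+1-\delta$. Apply the residue theorem to $W(\zeta)\,\pi\cot\pi(\zeta-s)$ on the rectangle $\sigma_0\le\operatorname{Re}\zeta\le\sigma_0+1$, $|\operatorname{Im}\zeta-\nu_*|\le2T$.

By periodicity of the kernel, the two vertical sides together contribute $O(T\beta)$. On the horizontal sides the kernel is $\mp i\pi+O(e^{-2\pi T})$. Each of these sides therefore contributes half the mean of $W$ over it, up to $O(Be^{-2\pi T})$. By (2.4), both means equal $[W](\nu_*)+O(T\beta)$. ∎

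### 2.4. Renormalized action

Near $x=0$, the equation $\mathcal Ly=0$ reduces to $\omega_1(s)y(s-1)=My(s)$. Its solution is an analogue of the Gamma function, cf. [BSW]. We drop the index $j$ in the next lemma.

**Lemma 2.3.** *There is a meromorphic function $\gamma$, real on the real axis, such that*
$$
\gamma(s)=\omega(s)\gamma(s-1),\qquad \gamma(s)\gamma(-1-s)=1,\qquad \gamma(0)=m,\qquad \gamma'(0)=m\psi .
$$
*For $-1-3\delta\le\sigma\le3\delta$ it is holomorphic and $|\gamma(s)|\asymp\langle\nu\rangle^{\sigma+1/2}$. As $\nu\to+\infty$ with $\sigma$ bounded,*
$$
\gamma(s)=2^{-1/2}e^{\alpha/2+i(J(\alpha)-\pi/4)}(-i\pi)^s\,\Gamma\big(1+s+\tfrac{i\alpha}{\pi}\big)\big(1+O(e^{-\nu})\big). \tag{2.5}
$$

*Proof.* *Step 1 (Construction).* The function $L=\log\omega$ is even and holomorphic for $|\sigma|\le4\delta$. For $-1<\sigma<0$ set
$$
f(s)=\frac1{2i}\int_{i\mathbb R}L(\zeta)\big(\cot\pi(\zeta-s)+\tan\pi\zeta\big)d\zeta=-\int_0^\infty\frac{L(iu)\sin2\pi s}{\cosh2\pi u-\cos2\pi s}\,du .
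$$
Clearly $f(-1-s)=-f(s)$. Moving the contour to $\operatorname{Re}\zeta=\pm4\delta$ continues $f$ to $-1-3\delta\le\sigma\le3\delta$, with $f=O(\langle\nu\rangle^2)$. The residue between the two contours gives $f(s)-f(s-1)=L(s)$.

Put $\gamma=e^f$ and extend it by the functional equation. The two identities for $f$ give $2f(0)=L(0)$, so $\gamma(0)=m$. The constant $L(0)$ contributes $L(0)(s+\frac12)$ to $f$. Apply dominated convergence as $s\to0^-$ to the contribution of $L-L(0)$. This gives $f'(0)=\psi$.

*Step 2 (Asymptotics).* Let $f_+=\log\big((-i\pi)^s\Gamma(1+s+i\alpha/\pi)\big)$. Its increment $f_+(s)-f_+(s-1)$ is $\log(\alpha-i\pi s)$, which differs from $L(s)$ by $O(e^{-2\pi\nu})$. By (2.4) and Lemma 2.2 with $\nu_*=\nu$ and $T=\nu/4$, the function $f-f_+$ equals a constant up to $O(e^{-\nu})$.

To find the constant, we take means over $-1\le\sigma\le0$. The mean of $f$ vanishes at $\nu=0$. By (2.4) it therefore equals
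$$
i\int_0^\nu L(iu)\,du=i\Big(\nu\log(\pi\nu)-\nu+\frac\alpha\pi\log\nu+J(\alpha)\Big)+o(1).
$$
By Stirling's formula, the mean of $f_+$ is
$$
\tfrac12\log2-\tfrac\alpha2+i\Big(\nu\log(\pi\nu)-\nu+\frac\alpha\pi\log\nu+\frac\pi4\Big)+o(1).
$$
This proves (2.5), and the estimate of $|\gamma|$ follows. ∎

Thus $J$ is the finite part of the action $\int t\,d\nu$ along the non-compact curve $e^t=\omega(i\nu)$. Note that the only pole of $\gamma$ in $|\sigma|\le1+3\delta$ is at $s=1$.

## 3. Model solutions and connection formula

### 3.1. Formal solutions

Regard $c$ temporarily as an independent variable. There is a unique series $P(s,c)=\sum_j\varepsilon^jP_j(s,c)$ with polynomial coefficients such that $P(0,c)=1$ and
$$
P(s)-P(s-1)=\varepsilon(2cs+\Sigma)P(s)+\varepsilon^2(cs+\alpha_2)(cs+c+\alpha_1)P(s+1). \tag{3.1}
$$
By induction, $P_j$ has degree at most $2j$ in $s$ and at most $j$ in $c$. Setting $s=0$ in (3.1) shows that $P_j(-1,c)$ has degree at most $j-1$ for $j\ge1$.

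For $c\ne0$, comparison of coefficients shows that
$$
F(s,c)=\sum_{j\ge0}\frac{(s+\alpha_2/c)_j\,(1+s+\alpha_1/c)_j}{j!}\,(c\varepsilon)^j
$$
also solves (3.1). Hence $F(s,c)=F(0,c)P(s,c)$.

Now let $c=c(s)$ again, and put
$$
y_1(s)=M^{-s}\gamma_1(s)P(s,c),\qquad y_2(s)=M^{s}\gamma_2(-s)\tilde P(-s,-c).
$$
Since $c$ is periodic, (3.1) says that $\mathcal Ly_1=0$ formally. By symmetry, $\mathcal Ly_2=0$. The same holds for $y=a(c)y_1+b(c)y_2$, and we choose $a,b$ to remove the poles at $s=\pm1$. By Lemma 2.3,
$$
\begin{pmatrix}M^{s-1}\gamma_1(-s)\,y(s-1)\\ M^{-s-1}\gamma_2(s)\,y(s+1)\end{pmatrix}=\mathsf Y(s)\begin{pmatrix}a\\ b\end{pmatrix}, \tag{3.2}
$$
where
$$
\mathsf Y_{11}=P(s-1,c),\qquad \mathsf Y_{21}=\varepsilon^2e^{-2\ell s}\gamma_1(s)\gamma_2(s)\big(c+\omega_1(s)\big)P(s+1,c).
$$
The entries $\mathsf Y_{22}$ and $\mathsf Y_{12}$ are obtained from these by exchanging the masses and replacing $(s,c)$ with $(-s,-c)$.

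Treat $\ell$ as a parameter and write $\mathsf Y=I+\sum_{j\ge1}\varepsilon^j\mathsf Y^{(j)}$. The coefficient $\mathsf Y^{(j)}$ has a pole of order at most $j-1$ at $s=0$.

Since $c=1/s+O(s)$, every real meromorphic germ at $0$ is uniquely the sum of a holomorphic germ and an element of $c\,\mathbb R[c]$. Let $\Pi$ be the projection onto the second summand. Define $\mathsf A(c)=\sum_j\varepsilon^j\mathsf A^{(j)}(c)$ by
$$
\mathsf A^{(0)}=I,\qquad \mathsf A^{(j)}=-\Pi\sum_{i=1}^j\mathsf Y^{(i)}\mathsf A^{(j-i)}. \tag{3.3}
$$
Then every coefficient of $\mathsf Y\mathsf A$ is holomorphic at $s=0$.

Each power of $\ell$ coming from $e^{\pm2\ell s}$ lowers the order of a pole by one. By induction, for $j\geq1$ the matrix $\mathsf A^{(j)}$ is a real polynomial in $(c,\ell)$ of total degree at most $j-1$, divisible by $c$. In particular $\mathsf A^{(1)}=0$, and $\mathsf A^{(j)}$ has degree at most $j-2$ in $\ell$.

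### 3.2. Holomorphic model solutions

From now on $P$, $F$ and $\mathsf A$ are truncated at order $N$. Let $D$ be the union of the open discs of radius $\delta$ about $-1$, $0$ and $1$.

**Proposition 3.1.** *There are functions $\eta_1,\eta_2$, holomorphic for $|\sigma|\le1+3\delta$ and real on the real axis, with the following properties for $|\nu|\le2R$.*

*(i) $|\eta_k|\le M^C$, and $\mathcal L\eta_k\simeq0$ for $|\sigma|\le2\delta$.*

*(ii) Outside $D$, we have $(\eta_1,\eta_2)\simeq(y_1,y_2)\mathsf A(c)$ and*
$$
|\eta_1-M^{-s}\gamma_1(s)|+|\eta_2-M^s\gamma_2(-s)|\lesssim M^{-1}\langle\nu\rangle^{5/2}\big(M/\langle\nu\rangle\big)^{|\sigma|}. \tag{3.4}
$$

*(iii) For $0\le\sigma\le1$,*
$$
\Delta(s):=\eta_1(s-1)\eta_2(s)-\eta_1(s)\eta_2(s-1)=M\gamma_1(s-1)\gamma_2(-s)\big(1+O(\langle\nu\rangle^2/M)\big).
$$
*In particular $|\Delta|\asymp M$.*

*Proof.* *Step 1 (Poles).* Let $y$ be a component of $(y_1,y_2)\mathsf A(c)$. Its only poles in the strip are at $0$ and $\pm1$. Outside $D$ the function $c$ is bounded, and $\varepsilon^jP_j=O((\langle\nu\rangle^2/M)^j)$, where $R^2/M=M^{-2/5}$. Thus (3.1) gives $\mathcal Ly\simeq0$ for $|\sigma|\le2\delta$, $s\notin D$.

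By (3.2) and (3.3), on the circle $|s|=\delta$ the functions $y(s\pm1)$ differ negligibly from functions holomorphic in the disc. The same is then true of $y(s)$, because
$$
y(s)=\frac{\omega_1(s)y(s-1)+\omega_2(s)y(s+1)-\mathcal Ly(s)}{M-\omega_1(s)-\omega_2(s)} .
$$
By Cauchy's formula, the three principal parts of $y$ are negligible outside $D$.

*Step 2 (Estimates).* Subtracting these principal parts defines $\eta_k$. Outside $D$ we have $P=1+O(\langle\nu\rangle^2/M)$ and $\mathsf A=I+O(M^{-2})$. With Lemma 2.3, this gives (i) and (ii) there. It also gives (iii) there, even for $-2\delta\le\sigma\le1+2\delta$, since
$$
\Delta\simeq\big(y_1(s-1)y_2(s)-y_1(s)y_2(s-1)\big)\det\mathsf A .
$$
The maximum principle extends (i) and (iii) to the discs. ∎

### 3.3. The WKB solution

Let $S(x)=\pi^{-1}\big(Mx-\alpha_1\log x+\alpha_2\log(1-x)\big)$, so that $\pi S'=M-V$. For $0<x\le1$ put
$$
v_x(s)=\int_0^xe^{-iS(z)}\Big(\frac z{1-z}\Big)^sdz,\qquad |\sigma|<1 .
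$$
Subtracting the leading power at each endpoint continues $v_x$ meromorphically to $|\sigma|<2$, with poles at bounded $\nu$. It also shows that $|v_x(s)|\lesssim M$ for $|\sigma|\le1$ and large $\nu$, uniformly in $x$.

Let $\mathcal L_+$ be $\mathcal L$ with $c$ replaced by $-i\pi$. Applied to $v_x$, it turns the integrand into $-i\pi\,\partial_z\big(e^{-iS}(z/(1-z))^s\big)$. Therefore
$$
\mathcal L_+v_x=-i\pi e^{-iS(x)}e^{st}\quad(x<1),\qquad \mathcal L_+v_1=0. \tag{3.5}
$$
The first identity holds for $\sigma>0$ and then by continuation. For the second, split the integral at $1/2$ and continue each half separately.

We set
$$
\theta_j=\frac{\alpha_j}{\pi}\log\frac M\pi+J(\alpha_j)+\frac\pi4,\qquad F_1=F(0,-i\pi),\qquad F_2=\tilde F(0,-i\pi),
$$
$$
\lambda_1=\frac{\sqrt2\,\pi}{M}e^{-i\theta_1}F_1,\qquad \lambda_2=\frac{\sqrt2\,\pi}{M}e^{i\theta_2-iM/\pi}\,\overline{F_2}.
$$

**Proposition 3.2** (Connection formula). *For $|\sigma|\le1$ and $\nu=\nu_0$, we have $v_1\simeq\lambda_1y_1+\lambda_2y_2$. If $N$ is large and $2r\le x\le1-2r$, then $v_x=\lambda_1y_1+O(e^{\sigma t}/M)$.*

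*Proof.* Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split the integral for $v_1$ using $\chi(z/r)$ and $\chi((1-z)/r)$.

In the middle piece, each integration by parts against $e^{-iMz/\pi}$ gains a factor $\nu_0/(Mr)=1/\nu_0$. So this piece is $O(M^{-\infty})$.

In the left piece, expand $(1-z)^{-s-i\alpha_2/\pi}$ to order $N$. The remainder is $O((\nu_0z)^{N+1})$, which contributes negligibly. For $b=s+j+i\alpha_1/\pi$, the same integration by parts gives
$$
\int_0^\infty\chi(z/r)e^{-iMz/\pi}z^b\,dz=\Gamma(b+1)(iM/\pi)^{-b-1}+O(M^{-\infty}),
$$
with the integral defined by continuation if $\operatorname{Re}b=-1$. Up to a negligible error, the left piece is therefore
$$
\Gamma\big(1+s+\tfrac{i\alpha_1}{\pi}\big)\,(iM/\pi)^{-1-s-i\alpha_1/\pi}\,F(s,-i\pi).
$$
By (2.5) and $F(s,c)\simeq F(0,c)P(s,c)$, this is $\simeq\lambda_1y_1$. The identity $S(1-z)=M/\pi-\tilde S(z)$ shows in the same way that the right piece is $\simeq\lambda_2y_2$.

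For $v_x$ there is no right piece. Instead, the integrations by parts leave boundary terms at $z=x$. The first is $O(e^{\sigma t}/M)$, and each further one is smaller by a factor $1/\nu_0$. ∎

Put $\mathsf B=\mathsf A(-i\pi)^{-1}$ and $(\mu_1,\mu_2)^{\mathsf T}=\mathsf B\,(\lambda_1,\lambda_2)^{\mathsf T}$. By Propositions 3.1(ii) and 3.2,
$$
v_1\simeq\mu_1\eta_1+\mu_2\eta_2\qquad(|\sigma|\le1,\ \nu=\nu_0). \tag{3.6}
$$

## 4. Completeness of the model solutions

Decompose $\phi=\phi_{\rm low}+2\operatorname{Re}\phi_+$, where
$$
\phi_{\rm low}=\frac1{2\pi}\int_{-\nu_0}^{\nu_0}g(i\nu)e^{i\nu t}d\nu,\qquad \phi_+=\frac1{2\pi}\int_{\nu_0}^\infty g(i\nu)e^{i\nu t}d\nu .
$$

**Proposition 4.1.** *There is $w\in\mathbb R^2$ with $|w|\ge M^{-C}$ such that, for $0\le\sigma\le1$ and $|\nu|\le R$, we have $W_{\eta_k}\simeq w_k$ and*
$$
h_1(s)\simeq\frac{w_1\eta_2(s)-w_2\eta_1(s)}{\Delta(s)},\qquad h_2(s-1)\simeq\frac{w_1\eta_2(s-1)-w_2\eta_1(s-1)}{\Delta(s)}. \tag{4.1}
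$$
*Uniformly for $0<x<1$,*
$$
\phi_+(x)\simeq\frac{e^{iS(x)}}{2\pi^2}\,[W_{v_x}](\nu_0). \tag{4.2}
$$
*Finally,*
$$
\mu_1w_1+\mu_2w_2\simeq0. \tag{4.3}
$$

*Proof.* *Step 1 (Low frequencies).* By (2.3), Lemma 2.1 and Proposition 3.1(i), the function $W_{\eta_k}$ satisfies the hypotheses of Lemma 2.2 with $\nu_*=0$, $T=R$, $B=M^C$ and $\beta$ negligible. Hence $W_{\eta_k}\simeq w_k:=[W_{\eta_k}](0)$, and $w_k$ is real. Cramer's rule and Proposition 3.1(iii) give (4.1).

*Step 2 (High frequencies).* For $s=i\nu$ with $\nu\ge\nu_0$, we have $(\mathcal L-\mathcal L_+)v_x=O(M\nu e^{-2\pi\nu})$. By (2.3), (2.4) and (3.5), for $x<1$,
$$
[W_{v_x}]'(\nu)=-\pi e^{-iS(x)}g(i\nu)e^{i\nu t}+O(M^Ce^{-\nu}).
$$
For $x=1$ the first term on the right is absent. Since $h_j\to0$ and $v_x$ is bounded, $[W_{v_x}](\nu)\to0$ as $\nu\to\infty$.

Integration over $[\nu_0,\infty)$ now gives (4.2), as well as $[W_{v_1}](\nu_0)\simeq0$. By (3.6) and Step 1, the latter is (4.3).

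*Step 3 (Non-triviality).* By (4.1), the functions $h_1(s)$ and $h_2(s-1)$ are bounded by $M^C|w|$ plus a negligible quantity for $0\le\sigma\le1$, $|\nu|\le\nu_0$. As $g=h_1/\omega_1$, a bound of the same kind holds for $\phi_{\rm low}$. By (4.2) it also holds for $\phi_+$, and hence for $\|\phi\|_\infty$. Since $\|\phi\|_{L^2(dx)}=1$, we conclude that $|w|\ge M^{-C}$ when $N$ is large. ∎

## 5. Bohr–Sommerfeld quantization and wave functions

### 5.1. Boundary equations

Multiply (4.3) by $\bar\mu_1$ and by $\bar\mu_2$, and take imaginary parts. Since $w$ is real and $|w|\ge M^{-C}$, we obtain $\operatorname{Im}(\mu_1\bar\mu_2)\simeq0$.

Put $\vartheta=M/\pi-\theta_1-\theta_2=\Theta(M)-\pi/2$. Expanding the product gives
$$
\frac{M^2}{2\pi^2}\operatorname{Im}(\mu_1\bar\mu_2)=\operatorname{Im}(e^{i\vartheta}Z)+X,
$$
where
$$
Z=F_1F_2\big(\mathsf B_{11}\bar{\mathsf B}_{22}-\bar{\mathsf B}_{12}\mathsf B_{21}\big),\qquad X=|F_1|^2\operatorname{Im}(\mathsf B_{11}\bar{\mathsf B}_{21})+|F_2|^2\operatorname{Im}(\mathsf B_{12}\bar{\mathsf B}_{22}).
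$$
Here $Z=1+O(\varepsilon)$ and $X=O(\varepsilon^2)$. We define $p_j$ and $q_j$ by the expansions
$$
\arg Z=\sum_j\varepsilon^jp_j(\ell),\qquad \arcsin\frac X{|Z|}=\sum_j\varepsilon^jq_j(\ell). \tag{5.1}
$$
The coefficients with $j\le N$ do not depend on the truncation. The degree bound follows from that for $\mathsf A^{(j)}$, because series whose $j$-th coefficient has degree at most $\max(j-2,0)$ form a ring.

We have shown that $\sin(\vartheta+\arg Z)\simeq-X/|Z|$. So for every large eigenvalue $M$ there is an integer $n'$ with
$$
\Theta(M)+\sum_{j\le N}\varepsilon^j\big(p_j(\ell)+(-1)^{n'}q_j(\ell)\big)\simeq\pi\big(n'+\tfrac12\big). \tag{5.2}
$$

### 5.2. Spectral localization

*Proof of Theorem 1.1.* Join $(\alpha_1,\alpha_2)$ to $(0,0)$ by a segment. Along it, $\Theta$ depends continuously on the masses and is strictly increasing in $M$ for $M\ge M_*$. For large $n$, let $E_n\ge M_*$ be the solution of $\Theta(E_n)=\pi n$.

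By (5.2), which is uniform along the segment, $E_n$ is never an eigenvalue. The eigenvalues depend continuously on the masses, by (1.1) and the min–max principle. Hence the number of eigenvalues below $E_n$ is constant along the segment.

At $(0,0)$ we have $J(0)=\pi/8$, so $E_n=\pi^2(n+\frac14)$. By (1.6), the number of eigenvalues below it is $n$. It follows that, for the given masses, $M_n$ is the only eigenvalue in $(E_n,E_{n+1})$, counted with multiplicity. Thus $M_n$ is simple, and $n'=n$ in (5.2).

Taking $N$ large in terms of $k$ gives (1.3). The stated coefficients are computed in Appendix A. ∎

*Proof of Corollary 1.2.* Invert (1.3) with $k=1$ to get (1.4). For (1.5), take $k=3$ and use the value $\psi_j=\log\pi-1-\gamma_E$ for $m_j=1$, found in Appendix A. ∎

### 5.3. Wave functions

*Proof of Theorem 1.3.* Fix $N$ so large that all negligible terms are $O(|w|M^{-10})$, and put $\kappa=w_1/(\pi M)$. We have $\mu_1/\mu_2=e^{i\vartheta}+O(\varepsilon)=(-1)^n+O(\varepsilon)$. So (4.3) gives
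$$
w_2=-(-1)^nw_1\big(1+O(\varepsilon)\big). \tag{5.3}
$$
Let $I=[2r,1-2r]$. On this interval $Me^{\pm t}\ge\nu_0^2$.

*Step 1 (High frequencies on $I$).* For $\nu=\nu_0$ and $0\le\sigma\le1$, estimates (3.4) and (4.1) give
$$
|h_1(s)|\lesssim|\kappa|\nu_0^{1/2}(M/\nu_0)^\sigma,\qquad |h_2(s-1)|\lesssim|\kappa|\nu_0^{1/2}(M/\nu_0)^{1-\sigma}.
$$
For $x\in I$, the error in the second formula of Proposition 3.2 therefore contributes $O(|\kappa|\nu_0^{-1/2})$ to $W_{v_x}$. At $\nu=\nu_0$ we also have $y_1\simeq\mathsf B_{11}\eta_1+\mathsf B_{21}\eta_2$, so $W_{y_1}=w_1(1+O(\varepsilon))$. By (4.2),
$$
2\operatorname{Re}\phi_+=\kappa u+O(|\kappa|\nu_0^{-1/2})\quad\text{on }I,\qquad u:=\sqrt2\cos(S-\theta_1).
$$
The function $u$ is the main term in the statement.

*Step 2 (Low frequencies on $I$).* Use (3.4) and (4.1), with the maximum principle near $s=0$. For $s=i\nu$ and $|\nu|\le R$ they give
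$$
g(s)=\frac{w_1}{M}\frac{M^s}{\gamma_1(s)}-\frac{w_2}{M}\frac{M^{-s}}{\gamma_2(-s)}+O\big(|\kappa|M^{\delta-1}\langle\nu\rangle^{3/2}\big). \tag{5.4}
$$
Insert this into $\phi_{\rm low}$. In the first term, move the contour to $\sigma=-1$, keeping its endpoints fixed. The integrand has size
$$
|\kappa|\,(Me^t)^\sigma\langle\nu\rangle^{-\sigma-1/2},
$$
so each of the three segments contributes $O(|\kappa|\nu_0^{-1/2})$. The second term is treated by moving to $\sigma=1$, and the error term contributes less. Thus $\phi_{\rm low}=O(|\kappa|\nu_0^{-1/2})$ on $I$.

*Step 3 (Normalization).* Use (5.4) for $|\nu|\le R$ and (2.1) for $|\nu|>R$. Then
$$
\int_{[0,1]\setminus I}\phi^2dx\le2r\int\phi^2dt\lesssim r\big(\kappa^2\ell+M/R\big)\lesssim(1+\kappa^2)\nu_0^{-1}.
$$
Hence $\|\phi-\kappa u\|_{L^2(dx)}\lesssim(1+|\kappa|)M^{-1/20}$. An integration by parts on $I$ gives $\|u\|^2=1+O(r)$. After choosing the sign of $\phi$, we obtain $\kappa=1+O(M^{-1/20})$, which proves the first assertion.

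*Step 4 (Decay constants).* The identities $e^{-t}\rho_1+\rho_2=M(1-x)$ and $\rho_1+e^t\rho_2=Mx$ give
$$
M\int_0^1\frac\phi x\,dx=h_1(1)+h_2(0),\qquad M\int_0^1\frac{\phi}{1-x}\,dx=h_2(-1)+h_1(0).
$$
By (5.4), $h_j(0)=O(1)$. By (3.4) and the maximum principle, $\eta_2(1)=M\gamma_2(-1)+O(M^\delta)$ and $\eta_1(1)=O(M^\delta)$, with symmetric estimates at $s=-1$. So (4.1) gives
$$
h_1(1)=w_1/m_1+O(M^\delta),\qquad h_2(-1)=-w_2/m_2+O(M^\delta).
$$
Together with $w_1=\pi M\kappa$ and (5.3), this completes the proof. ∎

## Appendix A. The first coefficients

Write $m=m_1m_2$. All computations are modulo $\varepsilon^4$.

### A.1. Diagonal terms

The off-diagonal entries of $\mathsf Y$ and $\mathsf A$ are $O(\varepsilon^2)$. So $\mathsf Y_{11}\mathsf A_{11}$ is holomorphic to this order, and $\log(\mathsf A^{-1})_{11}=\Pi\log P(s-1,c)$.

For the series $F$ with parameters $a,b$ and argument $z=c\varepsilon$,
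$$
\log F=ab\Big(z+\frac{a+b+1}{2}z^2+\frac{(a+b+1)(a+b+2)+ab}{3}z^3\Big).
$$
For $F(s-1,c)$ we have $ca=\omega_2-c$ and $cb=\omega_1$. The first two terms are then holomorphic at $s=0$, and $\Pi\log F(s-1,c)=-\frac13m^2c\,\varepsilon^3$.

Since $P=F/F(0,c)$, the positive powers of $c$ in $\log F(0,c)$ cancel in the sum $\log F(0,c)+\log(\mathsf A^{-1})_{11}$. Apart from a real term independent of $c$, this sum equals
$$
\frac{\alpha_1\alpha_2}{c}\Big(\varepsilon+\frac\Sigma2\varepsilon^2+\frac{\Sigma^2+\alpha_1\alpha_2}{3}\varepsilon^3\Big)-\frac{m^2c}{3}\varepsilon^3 .
$$
Its imaginary part at $c=-i\pi$ is $\arg(F_1\mathsf B_{11})$. By symmetry, $\arg(F_2\bar{\mathsf B}_{22})$ has the same value. This gives $p_1,p_2,p_3$.

### A.2. Off-diagonal terms

We have $P_1=cs(s+1)+\Sigma s$. Hence $\mathsf Y^{(1)}(0)=-(1+\Sigma)I$ and $P_1(s+1,c)=2c+3+\Sigma+O(s)$. Also,
$$
e^{-2\ell s}\gamma_1(s)\gamma_2(s)=m\big(1+(\psi_1+\psi_2-2\ell)s+O(s^2)\big),\qquad \omega_1=1+\alpha_1+O(s^2).
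$$
Recursion (3.3) then gives
$$
(\mathsf A^{-1})_{21}=mc\,\varepsilon^2+m\big(2c^2+c\,(6+2\Sigma+2\alpha_1+2\psi_1+2\psi_2-4\ell)\big)\varepsilon^3 .
$$
The entry $(\mathsf A^{-1})_{12}$ follows by exchanging the masses and changing the sign of $c$. Since $|F_1|/|F_2|=1+(\alpha_2-\alpha_1)\varepsilon+O(\varepsilon^2)$, formula (5.1) yields $q_1,q_2,q_3$.

### A.3. The case $m_j=1$

Expanding $\log\coth\pi\nu$ in powers of $e^{-2\pi\nu}$ gives $J(0)=\pi/8$. Next,
$$
-\psi_j=\int_0^\infty\frac{\log\coth u+\log u}{\sinh^2u}\,du .
$$
Restrict to $u\ge u_0$. Substitute $\coth u$ as the variable in the first term, and integrate by parts in the second. The Laurent expansion of $2^{1-z}\Gamma(z)\zeta(z)$ at $z=0$ gives
$$
\int_{u_0}^\infty\frac{2\,du}{u(e^{2u}-1)}=\frac1{u_0}+\log u_0+\gamma_E-\log\pi+o(1).
$$
Letting $u_0\to0$, we obtain $\psi_j=\log\pi-1-\gamma_E$.

## References

[AK] F. Ambrosino, S. Komatsu, *2d QCD and integrability. Part I: 't Hooft model*, JHEP 02 (2025), 126.

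[ALM] A. Artemev, A. Litvinov, P. Meshcheriakov, *QCD₂ 't Hooft model: two-flavor mesons spectrum*, Phys. Rev. D 111 (2025).

[B] P. Betzios, *The 't Hooft model on (A)dS₂*, arXiv:2610.37667.

[BSW] R. C. Brower, W. L. Spence, J. H. Weis, *Bound states and asymptotic limits for quantum chromodynamics in two dimensions*, Phys. Rev. D 19 (1979), 3024.

[CCG] C. G. Callan, N. Coote, D. J. Gross, *Two-dimensional Yang–Mills theory: a model of quark confinement*, Phys. Rev. D 13 (1976), 1649.

[FLZ] V. A. Fateev, S. L. Lukyanov, A. B. Zamolodchikov, *On the mass spectrum in 't Hooft's 2D model of mesons*, J. Phys. A 42 (2009), 304012.

[FT] P. Federbush, A. Tromba, *A note on 't Hooft's Hamiltonian in two-dimensional quantum chromodynamics*, Phys. Rev. D 15 (1977), 2913.

[H] S. Hildebrandt, *Mathematical aspects of 't Hooft's eigenvalue problem in two-dimensional quantum chromodynamics, I*, Manuscripta Math. 24 (1978), 45–79.

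[KKMS] T. Kulczycki, M. Kwaśnicki, J. Małecki, A. Stós, *Spectral properties of the Cauchy process on half-line and interval*, Proc. London Math. Soc. 101 (2010), 589–622.

[LM] A. Litvinov, P. Meshcheriakov, *Meson mass spectrum in QCD₂ 't Hooft's model*, Nucl. Phys. B 1010 (2025), 116766.

[LSS] A. Litvinov, E. Shestopalov, N. Slavnov, *FLZ integrability in the 't Hooft model*, arXiv:2611.21787.

[tH] G. 't Hooft, *A two-dimensional model for mesons*, Nucl. Phys. B 75 (1974), 461–470.

[TWW] K. Taira, M. Willems, M. Wrochna, *Large eigenvalues of the Connes–Moscovici operator*, arXiv:2609.32639.
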